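\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorems*}{Main Theorems}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{{\rm ZF}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\LM}{{\rm LM}}
\newcommand{\HOD}{{\rm HOD}}
\newcommand{\Add}{\mathop{\rm Add}}
\newcommand{\dom}{\mathop{\rm dom}}
\newcommand{\ran}{\mathop{\rm ran}}
\newcommand{\cof}{\mathop{\rm cof}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\concat}{{}^\frown}
\newcommand{\set}[1]{\{\,{#1}\,\}}

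\title[Ordering a universe with indiscernibles]{Ordering the universe without the identity of indiscernibles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Leibniz-Mycielski axiom \LM\ asserts that any two distinct sets can be told apart by a first-order formula with ordinal parameters. It implies that the universe has a definable linear order, and Enayat conjectured that the converse fails. We prove this conjecture, even in the presence of the axiom of choice. If \ZF\ is consistent, then there is a model of \ZFC\ with a parameter-free definable linear order of the universe, in which two distinct countable sets of reals are indiscernible over the ordinals. From large cardinals we obtain the corresponding separation in class theory, where arbitrary parameters are allowed: a class linear order of the universe does not yield the global Kinna-Wagner principle. We also show that Ehrenfeucht's lemma does not imply \LM.
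\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

A definable well-order of the universe gives every set an ordinal address, and so it serves two purposes at once. It compares any two sets, and it supplies a property that one of them has and the other lacks. The second ability implies the first, since we may compare two sets by the least property on which they differ. In this article we show that the first does not imply the second. The principles at issue are the following.

\begin{definition}\label{def:principles}\
\begin{enumerate}
\item The \emph{Leibniz-Mycielski axiom} \LM\ asserts that whenever $x\neq y$, there are an ordinal $\alpha$ and a formula $\varphi$ such that $x,y\in V_\alpha$ and $V_\alpha\models\varphi(x)\land\neg\varphi(y)$.
\item A model of set theory is \emph{definably ordered} if some formula without parameters defines a linear order of its universe.
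\item In class theory, the \emph{global ordering principle} asserts that some class linearly orders the sets. The \emph{global Kinna-Wagner principle} asserts that some class function injects the universe into the class of sets of ordinals.
\end{enumerate}
\end{definition}

The axiom in item (1) is due to Mycielski \cite{Myc95}. It holds exactly when no two distinct sets are \emph{indiscernible over the ordinals}, meaning that they satisfy the same formulas with ordinal parameters \cite[theorem 3.7]{FGH18}. Enayat \cite[theorem 2.1]{Ena04} proved that \LM\ is equivalent over \ZF\ to the existence of a parameter-free definable injection of the universe into the sets of ordinals. So the principles of item (3) are the class forms of those in items (2) and (1). Since sets of ordinals are ordered lexicographically, we have
$$V=\HOD\quad\Longrightarrow\quad\LM\quad\Longrightarrow\quad\text{the universe is definably ordered.}$$
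Enayat \cite[conjecture 4.3.2]{Ena04} conjectured that neither implication reverses, and Fuchs, Gitman and Hamkins posed the problem again in \cite[question 3.8]{FGH18}. Our subject is the second implication.

Many models of $\ZFC+\neg\LM$ are known. The axiom fails after adding a Cohen real \cite{Ena04,FGH18}. It fails in the extension of $L$ by two mutually generic Sacks reals, by work of Groszek-Laver \cite{GL87}. It also fails in the Sacks and $E_0$-large extensions of $L$, by results of Solovay and Enayat-Kanovei \cite{EK21}. Each of these models contains a pair of sets from which no definable choice can be made, and so none is definably ordered. The same obstruction shows that \ZFC\ does not provide a linear order of the universe even with parameters, see Hamkins \cite{Ham12}. In set theory with atoms, Mostowski \cite{Mos58} separated the ordering principle for sets from the Kinna-Wagner principle for sets. In \ZFC, however, the sets that such a model omits are all present, and they must all be ordered.

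\begin{maintheorems*}\
\begin{enumerate}
\item If \ZF\ is consistent, then there is a definably ordered model of \ZFC\ in which \LM\ fails.
\item If \ZFC\ is consistent with an inaccessible limit of strongly compact cardinals, then the global ordering principle does not imply the global Kinna-Wagner principle. This holds over Kelley-Morse set theory with the axiom of choice for sets in place of global choice, and hence also over G\"odel-Bernays set theory with choice for sets.
\end{enumerate}
\end{maintheorems*}

One step of our method resembles the argument by which Barton, Caicedo, Fuchs, Hamkins, Reitz and Schindler force their ground-model reflection principle \cite[theorem 2.2]{BCFHRS}. Given a statement and a condition forcing it, they move to a coordinate of a product that lies beyond the reach of the condition and the parameter, and they replace the generic object there. The new filter still contains the condition, and so the statement transfers. Their replacement discards information, and the statement passes to a proper inner model. Ours discards nothing: the model stays the same, and the statement passes from one set to another. We arrange that a replacement can put $x$ in the place of $y$ but can never exchange the two, which leaves room for a linear order.

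We borrow from \cite[theorem 6.1]{BCFHRS} the device of coding information by keeping only some coordinates of a product of Cohen forcing. We apply it recursively, in the manner of McAloon \cite{McA71}. A definable eventual-equality class of generic reals with no definable member was first constructed by Kanovei-Lyubetsky \cite{KL15}, using a different forcing. Further debts are recorded where they occur.

In \S\,\ref{sec:orderings} we isolate the two mechanisms common to both theorems, one producing linear orders and the other indiscernibles. The first main theorem is proved in \S\,\ref{sec:forcing} as theorem \ref{thm:definable}, and the second in \S\,\ref{sec:large} as theorem \ref{thm:classes}. In \S\,\ref{sec:ehrenfeucht} we draw a consequence for Ehrenfeucht's lemma and state what remains open.

\section{Orderings and indiscernibles}\label{sec:orderings}

Our linear orders will be averages of well-orders.

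\begin{observation}\label{obs:average}
Suppose that $\W$ is an ultrafilter on a set $T$, and that we are given a well-order $<_r$ of a class $C$ uniformly for $r\in T$. Then the relation
$$x\prec y\quad\Longleftrightarrow\quad\set{r\in T\mid x<_r y}\in\W$$
is a linear order of $C$.
\end{observation}

\begin{proof}
Irreflexivity is clear. If $x\neq y$, then $\set{r\mid x<_r y}$ and $\set{r\mid y<_r x}$ are complementary, so exactly one of them is in $\W$. Transitivity holds because $\W$ is closed under intersections and supersets.
\end{proof}

The point is that $T$ and $\W$ may be definable even though no element of $T$ is. Let us describe the sets $T$ that we shall use. Fix in the ground model $V$ a limit ordinal $\theta$ and an increasing sequence of ordinals $\langle m_\alpha\mid\alpha<\theta\rangle$ with $m_0\geq2$. Let $E_\alpha$ be the set, computed in $V$, of strictly increasing functions from $m_\alpha$ to $m_{\alpha+1}$. A \emph{path} is an element of $\prod_{\alpha<\theta}E_\alpha$, possibly in an extension of $V$.

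\begin{definition}\label{def:path}\
\begin{enumerate}
\item A set $S\of E_\alpha$ is \emph{flexible} if for all $i,i'<m_\alpha$ there are $e,e'\in S$ with $e(i)=e'(i')$.
\item A \emph{path forcing} is a non-empty set $\P$ of sequences $p$ with $\emptyset\neq p(\alpha)\of E_\alpha$ for all $\alpha<\theta$, ordered by pointwise inclusion, with the following property. For every $\alpha$, the projection of $\P$ to coordinate $\alpha$ contains all singletons, and $\P$ is the product of this projection with its projection to the remaining coordinates.
\end{enumerate}
\end{definition}

Note that no singleton is flexible. If $G\of\P$ is $V$-generic for a path forcing, then by density there is a unique path $t$ with $t(\alpha)\in p(\alpha)$ for all $p\in G$ and all $\alpha$. Throughout the article, $T$ denotes the set of paths that differ from $t$ at only finitely many coordinates. For a path $r$, let
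$$G_r=\set{p\in\P\mid r(\alpha)\in p(\alpha)\text{ for all }\alpha<\theta}.$$

\begin{observation}\label{obs:generic}
We have $G=G_t$. For every $r\in T$, the filter $G_r$ is $V$-generic and $V[r]=V[t]$.
\end{observation}

\begin{proof}
Clearly $G\of G_t$. For any $p$, there are densely many $q$ such that either $q\leq p$ or $q(\alpha)\cap p(\alpha)=\emptyset$ for some $\alpha$. If $p\in G_t$, then no $q\in G$ is of the second kind, and so $p\in G$. Next, the singletons are atoms of the factor at coordinate $\alpha$, so each of them generates a generic filter for that factor. Changing $t$ at one coordinate, or at finitely many, therefore preserves genericity and the extension.
\end{proof}

Suppose that $\lambda<\theta$ is zero or a limit ordinal. A path $r$ carries each point $i<m_\lambda$ along a \emph{trajectory} $\tau^r_i\in\prod_{k<\omega}m_{\lambda+k}$, defined by
$$\tau^r_i(0)=i,\qquad\tau^r_i(k+1)=r(\lambda+k)\bigl(\tau^r_i(k)\bigr).$$
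Let $x^r_{\lambda,i}$ be the set of all elements of $\prod_k m_{\lambda+k}$ that agree with $\tau^r_i$ at all but finitely many $k$. Since $\tau^r_0(k)<\tau^r_1(k)$ for every $k$, the sets $x^r_{\lambda,0}$ and $x^r_{\lambda,1}$ are distinct.

The proof of the next lemma resembles the replacement argument of \cite{BCFHRS}.

\begin{lemma}\label{lem:reroute}
Suppose that every condition $p$ of the path forcing $\P$ has $p(\lambda+k)$ flexible for some $k<\omega$. Let $H$ be $V[t]$-generic for a forcing notion in $V$, possibly trivial. Then $x^t_{\lambda,0}$ and $x^t_{\lambda,1}$ satisfy the same formulas in $\langle V[t][H],\in,V\rangle$, allowing as parameters $T$, $H$, $t\restrict\lambda$ and all elements of $V$.
\end{lemma}

\begin{proof}
Suppose that a formula $\varphi$ with such parameters holds of $x^t_{\lambda,0}$ and fails of $x^t_{\lambda,1}$. Let $(p,h)\in G\times H$ force this about the canonical names. Choose $k$ with $p(\lambda+k)$ flexible, and choose $e_0,e_1\in p(\lambda+k)$ with
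$$e_0\bigl(\tau^t_0(k)\bigr)=e_1\bigl(\tau^t_1(k)\bigr).$$
For $j<2$, let $r_j$ be the result of replacing $t(\lambda+k)$ by $e_j$. Both filters $G_{r_j}\times H$ are generic and contain $(p,h)$. Both give rise to the model $V[t][H]$ and to the same values of the parameters. Thus $\varphi$ holds there of $x^{r_0}_{\lambda,0}$ and fails of $x^{r_1}_{\lambda,1}$. But $\tau^{r_0}_0$ and $\tau^{r_1}_1$ agree at $k+1$, and hence from then on. So these two sets are equal, a contradiction.
\end{proof}

Our task is therefore to find path forcings that preserve flexibility in this sense, while providing an ultrafilter on $T$ that does not depend on the choice of $t\in T$.

\section{Forcing a definable linear order}\label{sec:forcing}

\begin{theorem}\label{thm:definable}
There is a set-forcing extension $M$ of $L$ that is definably ordered and contains two distinct countable sets of reals that are indiscernible over the ordinals. In particular, $M\models\ZFC+\neg\LM$.
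\end{theorem}

In this section the ground model is $L$, and $\theta=\omega$. Let $m_0=2$. Using Ramsey's theorem, let $m_{n+1}$ be least such that every coloring of the $m_n$-element subsets of $m_{n+1}$ with $n+1$ colors has a homogeneous set of size $2m_n$.

For $S\of E_n$, let the \emph{norm} $\|S\|$ be the least number of inflexible sets needed to cover $S$. The norm is monotone and subadditive, and $S$ is flexible exactly when $\|S\|\geq2$. If $J\of m_{n+1}$ has size $2m_n$, then the set of all $e\in E_n$ with $\ran e\of J$ is flexible, since a middle element of $J$ can occupy any position in such an $e$. It follows that $\|E_n\|>n+1$.

Let $\P$ consist of the sequences $p$ with $\emptyset\neq p(n)\of E_n$ and $\sup_n\|p(n)\|=\infty$. This is a path forcing, and each of its conditions has a flexible coordinate. It belongs to the family of creature forcings of Ros{\l}anowski-Shelah \cite{RS99}. For $\sigma\in\prod_{n<k}E_n$, let $\sigma\concat p$ be the condition having $\{\sigma(n)\}$ at each $n<k$ and agreeing with $p$ elsewhere. We shall use two routine constructions.

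\begin{enumerate}
\item[(A)] If $D$ is open and dense below $p$ and $k<\omega$, then there is $q\leq p$ with $q\restrict k=p\restrict k$ such that $\sigma\concat q\in D$ for all $\sigma\in\prod_{n<k}p(n)$. To obtain it, treat the finitely many $\sigma$ in turn, each time strengthening into $D$ and retaining the resulting coordinates from $k$ on. The conditions $\sigma\concat q$ form a maximal antichain below $q$.
\item[(B)] Suppose that $p_0\geq p_1\geq\cdots$ and $k_0<k_1<\cdots$. Suppose also that for each $j$ we have $p_{j+1}\restrict k_j=p_j\restrict k_j$, and $\|p_j(n)\|\geq j$ for some $n<k_j$. Then the \emph{fusion} $\bigcup_j p_j\restrict k_j$ is a condition below every $p_j$.
\end{enumerate}

Let $G\of\P$ be $L$-generic, with path $t$, and let
$$\mathcal G=\set{p\in\P\mid t(n)\in p(n)\text{ for all but finitely many }n}.$$
This subset of $L$ depends only on $T$. The next two lemmas show that both $T$ and an ultrafilter on $\omega$ can be recovered from it.

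\begin{lemma}\label{lem:tail}
A path $r\in L[t]$ belongs to $T$ if and only if for every $p\in\mathcal G$ we have $r(n)\in p(n)$ for all but finitely many $n$.
\end{lemma}

\begin{proof}
The forward direction is clear. Conversely, suppose that $p$ forces $\dot r$ to be a path differing from the generic path infinitely often. For $k<\omega$, let $D_k$ be the set of conditions $q$ for which there is $n\geq k$ such that $q(n)$ is a singleton and $q\Vdash\dot r(n)\notin q(n)$. This set is open. It is dense below $p$, since we may decide a coordinate $n\geq k$ of disagreement and then shrink that coordinate to a singleton.

Let $p_0=p$. Given $p_j$, choose $k_j$ larger than the earlier $k_i$ and such that $\|p_j(n)\|\geq j$ for some $n<k_j$. Obtain $p_{j+1}$ by applying (A) to $p_j$, $k_j$ and $D_{k_j}$. The fusion $q$ forces for each $j$ that $\dot r(n)\notin q(n)$ for some $n\geq k_j$. Such conditions $q$ are dense below $p$, so if $p\in G$, then one of them lies in $G\of\mathcal G$.
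\end{proof}

For $p\in\P$, let $A_p$ be the infinite set of those $n$ for which $p(n)$ is not a singleton. In $L[t]$, let
$$U=\set{Z\of\omega\mid A_p\setminus Z\text{ is finite for some }p\in\mathcal G}.$$
The following lemma is related to the partition theorem of Shelah-Zapletal \cite{SZ11} for products of finite sets with submeasures. We give a direct proof by the Galvin-Glazer method of idempotent ultrafilters.

\begin{lemma}\label{lem:ultrafilter}
$U$ is a non-principal ultrafilter on $\omega$ in $L[t]$.
\end{lemma}

\begin{proof}
Every member of $\mathcal G$ agrees almost everywhere with a member of $G$, and $q\leq p$ implies $A_q\of A_p$. So $U$ is a proper filter containing the cofinite sets. It suffices to show in $L$ that for each condition $p$ and each name $\dot Z$ for a subset of $\omega$, some $q\leq p$ forces $A_q\of\dot Z$ or forces $A_q\cap\dot Z=\emptyset$.

We first prepare $p$. Let $p_0=p$. Given $p_j$, choose $n_j$ larger than the earlier $n_i$ with $\|p_j(n_j)\|\geq j$. Shrink to singletons all coordinates below $n_j$ other than the $n_i$. Then apply (A), with $k=n_j+1$, to the set of conditions deciding $n_j\in\dot Z$, and call the result $p_{j+1}$. Let $A=\set{n_j\mid j<\omega}$ and replace $p$ by the fusion. Now the norms $\|p(n)\|$ for $n\in A$ are unbounded, and $\sigma\concat p$ decides $n\in\dot Z$ whenever $n\in A$ and $\sigma\in\prod_{i\leq n}p(i)$.

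Fix a path $d\in\prod_n p(n)$. A \emph{word} is a non-empty finite function $w$ with $\dom w\of A$ and $w(n)\in p(n)$ for all $n\in\dom w$. If $n=\max\dom w$, let $\sigma_w$ be the sequence of length $n+1$ that agrees with $w$ on $\dom w$ and with $d$ elsewhere. Color $w$ according to how $\sigma_w\concat p$ decides $n\in\dot Z$. The words form a semigroup $\Sigma$, where $ww'$ has domain $\dom w\cup\dom w'$ and $w'$ takes precedence on the overlap. We write $\langle n,e\rangle$ for the word with domain $\{n\}$ and value $e$, and $w^{-1}X$ for $\set{w'\mid ww'\in X}$.

Recall that the ultrafilters on $\Sigma$ form a compact semigroup under
$$X\in\mathfrak u\mathfrak v\quad\Longleftrightarrow\quad\set{w\mid w^{-1}X\in\mathfrak v}\in\mathfrak u,$$
and that $\mathfrak u\mapsto\mathfrak u\mathfrak v$ is continuous. Let $\Sigma_\infty$ be the closed subsemigroup of ultrafilters that contain $\set{w\mid\min\dom w>k}$ for every $k$.

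Call $X\of\Sigma$ \emph{small} if the norms $\|\set{e\mid\langle n,e\rangle\in X}\|$ are bounded as $n$ varies. By subadditivity, the small sets form a proper ideal. Let $\mathfrak e$ be an ultrafilter with no small member. Since $\set{w\mid\min\dom w\leq k}$ is small, we have $\mathfrak e\in\Sigma_\infty$. Thus $\Sigma_\infty\mathfrak e$ is a compact subsemigroup of $\Sigma_\infty$. By the Ellis-Numakura lemma \cite[theorem 2.5]{HS12}, it contains an idempotent
$$\mathfrak w=\mathfrak w\mathfrak w=\mathfrak v\mathfrak e,\qquad\text{where }\mathfrak v\in\Sigma_\infty.$$
Choose a monochromatic $X\in\mathfrak w$, and let $X^*=\set{w\in X\mid w^{-1}X\in\mathfrak w}$. Idempotence gives $X^*\in\mathfrak w$, and also $w^{-1}X^*\in\mathfrak w$ for every $w\in X^*$ \cite[lemma 4.14]{HS12}.

We now construct finite sets $F_j$, with $F_j\of X^*$ for $j>0$. Let $F_0$ consist of the empty function, regarded as an identity element. Given $F_j$, the set $X_j=\bigcap_{w\in F_j}w^{-1}X^*$ belongs to $\mathfrak w=\mathfrak v\mathfrak e$. So there is a word $v_j$, whose domain lies above the domains of all members of $F_j$, such that $v_j^{-1}X_j\in\mathfrak e$. As this set is not small, there are $l_j>\max\dom v_j$ in $A$ and $S_j\of p(l_j)$ with $\|S_j\|\geq j+2$ such that $v_j\langle l_j,e\rangle\in X_j$ for all $e\in S_j$. Put
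$$F_{j+1}=\set{wv_j\langle l_j,e\rangle\mid w\in F_j,\ e\in S_j}\of X^*.$$

Define $q(l_j)=S_j$, and $q(n)=\{v_j(n)\}$ for $n\in\dom v_j$, and $q(n)=\{d(n)\}$ for all other $n$. Then $q\leq p$ is a condition and $A_q=\set{l_j\mid j<\omega}$. Every element of $\prod_{n\leq l_j}q(n)$ is $\sigma_w$ for some $w\in F_{j+1}\of X$. So $q$ decides each of the statements $l_j\in\dot Z$ according to the color of $X$, as required.
\end{proof}

It remains to make $\mathcal G$ definable without disturbing the indiscernibles.

\begin{proof}[Proof of theorem \ref{thm:definable}]
Cardinals are computed in $L$. Using the $L$-least bijection between $\P$ and $\omega_1$, code $\mathcal G$ by a set $B\of\omega_1$. Let $\delta$ be least with $\aleph_\delta=\delta$, and let $\nu_\alpha=\aleph_{\alpha+2}$ for $\alpha<\delta$. In $L$, let $\K$ be the full-support product of the posets $\Add(\nu_\alpha,1)$ for $\alpha<\delta$. Let $K$ be $L[t]$-generic for $\K$, adding the sets $K_\alpha\of\nu_\alpha$.

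We use Easton's lemma \cite[lemma 15.19]{Jec03}: in the extension by the product of a $\kappa^+$-c.c.\ poset and a ${\leq}\kappa$-closed poset, every $\kappa$-sequence of ordinals lies in the extension by the first factor. In particular, $L[t][K]$ and $L[t]$ have the same reals.

Let $\pi$ be the G\"odel pairing function. Define $Y\of\delta$ by the recursion
\begin{align*}
2\cdot\eta\in Y&\quad\Longleftrightarrow\quad\eta\in B,\\
2\cdot\pi(\beta,\xi)+1\in Y&\quad\Longleftrightarrow\quad\beta\in Y\text{ and }\xi\in K_\beta.
\end{align*}
This is legitimate because $\beta<2\cdot\pi(\beta,\xi)+1$. Let $M=L[t,Y]$. Being a model of \ZFC\ between $L$ and $L[t][K]$, it is a set-forcing extension of $L$ by the intermediate model theorem \cite[15.43]{Jec03}.

Call a subset of $\nu_\alpha$ \emph{fresh} if it is not in $L$ but all its proper initial segments are. We claim that $\alpha\in Y$ if and only if $M$ contains a fresh subset of $\nu_\alpha$. If $\alpha\in Y$, then $K_\alpha$ is fresh and can be read from $Y$. If $\alpha\notin Y$, then the recursion never consults $K_\alpha$, and so $M$ is contained in the extension of $L$ by $(\P\times\K_{<\alpha})\times\K_{>\alpha}$. By the \GCH, the first factor has size at most $\aleph_{\alpha+1}$, while the second is ${\leq}\nu_\alpha$-closed. So every subset of $\nu_\alpha$ in $M$ is added by forcing of size less than $\nu_\alpha$. If all proper initial segments of such a set are in $L$, then a single condition in the generic filter decides unboundedly many of them, and so the set is in $L$. This proves the claim.

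Thus $Y$ is definable in $M$ without parameters, and hence so is $\mathcal G$. Since $M$ has the same reals as $L[t]$, lemmas \ref{lem:tail} and \ref{lem:ultrafilter} show that $T$ and $U$ are definable in $M$ without parameters, and that $U$ is an ultrafilter there.

For $r\in T$ and $k<\omega$, let $r^k\in T$ be the result of replacing $r(n)$ by the inclusion map $m_n\to m_{n+1}$ for each $n<k$. Define in $M$
$$\W=\set{X\of T\mid\set{k\mid r^k\in X}\in U}.$$
For any $r,s\in T$ we have $r^k=s^k$ for all large $k$, so $\W$ does not depend on $r$. It is therefore an ultrafilter on $T$ that is definable without parameters. For each $r\in T$ we have $M=L[r,Y]$, and so the order of constructibility from $r$ and $Y$ is a well-order $<_r$ of $M$, definable uniformly from $r$. By observation \ref{obs:average}, the model $M$ is definably ordered.

Finally, $x^t_{0,0}$ and $x^t_{0,1}$ are distinct countable subsets of $\omega^\omega$ in $M$. The class $M$ is definable in $L[t][K]$ from $T$ and $K$: the set $T$ determines $\mathcal G$, which together with $K$ determines $Y$, and $M=L[r,Y]$ for any $r\in T$. So every formula with ordinal parameters, once relativized to $M$, falls under lemma \ref{lem:reroute} with $\lambda=0$ and $H=K$. The two sets are therefore indiscernible over the ordinals in $M$.
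\end{proof}

The first main theorem follows by carrying out this construction over a countable model of $\ZFC+V=L$.

\section{Large cardinals}\label{sec:large}

The model $M$ has a well-order definable from the real $t$, and so its indiscernibles can be separated once parameters are allowed. To refute the global Kinna-Wagner principle, we need indiscernibles over every parameter. For this we use paths of transfinite length, and we reroute them beyond the given parameter.

\begin{theorem}\label{thm:classes}
Assume \ZFC\ and let $\theta$ be the least inaccessible limit of strongly compact cardinals. There is a forcing extension $V[t]$ in which $\theta$ is inaccessible and in which, for $N=V[t]_\theta$, there is a family $\mathcal C$ of subsets of $N$ such that
\begin{enumerate}
\item $\langle N,\in,\mathcal C\rangle$ satisfies Kelley-Morse set theory, with choice for sets in place of global choice;
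\item the global ordering principle holds there; and
\item the global Kinna-Wagner principle fails there.
\end{enumerate}
\end{theorem}

Let $\langle\kappa_\alpha\mid\alpha<\theta\rangle$ be the increasing enumeration of the strongly compact cardinals below $\theta$, and take $m_\alpha=\kappa_\alpha$. Thus $|E_\alpha|=\kappa_{\alpha+1}$.

Fix a $\kappa_{\alpha+1}$-complete non-principal ultrafilter $\mathcal D$ on $\kappa_{\alpha+1}$. The sets $\set{e\in E_\alpha\mid\ran e\of B}$, for $B\in\mathcal D$, generate a proper $\kappa_{\alpha+1}$-complete filter on $E_\alpha$. By strong compactness, it extends to a $\kappa_{\alpha+1}$-complete ultrafilter $\mu_\alpha$.

Every $S\in\mu_\alpha$ is flexible. Indeed, for each $i<\kappa_\alpha$ the set $\set{e(i)\mid e\in S}$ belongs to $\mathcal D$, since otherwise $S$ would be disjoint from the generator determined by the complement of this set. Any two of these sets therefore meet.

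Let $\Q$ consist of the sequences $p$ of length $\theta$ such that $p(\alpha)$ is a singleton subset of $E_\alpha$ for finitely many $\alpha$, and $p(\alpha)\in\mu_\alpha$ for all other $\alpha$. This is a path forcing. It is a product of one-point Prikry forcings with the support introduced by Magidor \cite{Mag76}, see also Fuchs \cite{Fuc05} and Gitik \cite{Git10}. It factors as $\Q_{<\gamma}\times\Q_{\geq\gamma}$, and $|\Q_{<\gamma}|\leq2^{\kappa_\gamma}<\kappa_{\gamma+1}$.

Given a condition $p$, call a set $B\of p(\alpha)$ \emph{large} if $B\in\mu_\alpha$ or $B=p(\alpha)$. The large sets form a $\kappa_{\alpha+1}$-complete ultrafilter on $p(\alpha)$, which is principal when $p(\alpha)$ is a singleton. Write $q\leq^*p$ if every $q(\alpha)$ is a large subset of $p(\alpha)$. In $\Q_{\geq\gamma}$, the pointwise intersection of fewer than $\kappa_{\gamma+1}$ many $\leq^*$-extensions of $p$ is again such an extension.

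The next lemma is proved by Magidor's argument for the Prikry property. We include the proof because we need the second case as well.

\begin{lemma}\label{lem:prikry}
Let $p\in\Q_{\geq\gamma}$. Suppose either that $\dot\eta$ names an element of $2$ and $\mathcal J=\{\{0\},\{1\}\}$, or that $\dot\eta$ names an element of $\theta$ and $\mathcal J$ is the family of bounded subsets of $\theta$. Then there are $q\leq^*p$ and $J\in\mathcal J$ with $q\Vdash\dot\eta\in J$.
\end{lemma}

\begin{proof}
Let $D$ be the dense open set of conditions that force $\dot\eta\in J$ for some $J\in\mathcal J$, and suppose that no $\leq^*$-extension of $p$ is in $D$. We define $q\leq^*p$ one coordinate at a time, maintaining for $\gamma\leq\alpha\leq\theta$ the following.
\begin{itemize}
\item[$(*)_\alpha$] There are no $s\leq q\restrict\alpha$ and $u\leq^*p\restrict[\alpha,\theta)$ with $s\cup u\in D$.
\end{itemize}
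This is a contradiction, since $(*)_\theta$ says that $q$ has no extension in $D$.

The case $\alpha=\gamma$ is our supposition. Suppose that $\alpha>\gamma$ is a limit and that $s,u$ violate $(*)_\alpha$. The finitely many singleton coordinates of $s$ lie below some $\beta\in[\gamma,\alpha)$. Then $s\restrict\beta$ and $s\restrict[\beta,\alpha)\cup u$ violate $(*)_\beta$.

For the successor step, assume $(*)_\alpha$. For $s\leq q\restrict\alpha$, let $B_s$ be the set of $e\in p(\alpha)$ such that $s\concat\{e\}\concat u_e\in D$ for some $u_e\leq^*p\restrict(\alpha,\theta)$. For such $e$, fix $u_e$ and a witness $J_e\in\mathcal J$.

We claim that $B_s$ is not large. If it were, there would be a large $B\of B_s$ and $J\in\mathcal J$ with $J_e\of J$ for all $e\in B$. In the first case this is because the large sets form an ultrafilter, and in the second because $\theta$ is regular. Since $|E_\alpha|<\kappa_{\alpha+2}$, the pointwise intersection $u$ of the $u_e$ satisfies $u\leq^*p\restrict(\alpha,\theta)$. Then $s\concat B\concat u$ forces $\dot\eta\in J$, contrary to $(*)_\alpha$.

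As there are fewer than $\kappa_{\alpha+1}$ conditions $s$, the set $q(\alpha)=p(\alpha)\setminus\bigcup_sB_s$ is large. If $s,u$ violated $(*)_{\alpha+1}$, then any $e\in s(\alpha)$ would belong both to $q(\alpha)$ and to $B_{s\restrict\alpha}$. So $(*)_{\alpha+1}$ holds.
\end{proof}

Let $t$ be a $V$-generic path for $\Q$.

\begin{lemma}\label{lem:local}
If $\rho<\kappa_{\gamma+1}$, then every subset of $\rho$ in $V[t]$ belongs to $V[t\restrict\gamma]$. The cardinal $\theta$ is inaccessible in $V[t]$, and every element of $V[t]_\theta$ belongs to $V[t\restrict\gamma]$ for some $\gamma<\theta$.
\end{lemma}

\begin{proof}
By lemma \ref{lem:prikry} and the closure of $\leq^*$, the forcing $\Q_{\geq\gamma}$ adds no bounded subset of $\kappa_{\gamma+1}$, and no unbounded function from an ordinal below $\kappa_{\gamma+1}$ to $\theta$. View $V[t]$ as a $\Q_{<\gamma}$-extension of $V[t\restrict[\gamma,\theta)]$.

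A subset of $\rho$ has a name that is coded by a subset of $\Q_{<\gamma}\times\rho$. This code must lie in $V$, which proves the first claim. Similarly, the possible values of a name for a function $\rho\to\theta$ are enumerated by a partial function on $\Q_{<\gamma}\times\rho$, and so they are bounded. Hence $\theta$ remains regular. By the first claim it remains a strong limit, and the last claim follows by coding the elements of $V[t]_\theta$ as bounded subsets of $\theta$.
\end{proof}

Call a set \emph{invariant} if it is definable in $\langle V[t],\in,V\rangle$ from $T$ and parameters in $V$. For $\alpha<\theta$, let $T_\alpha=\set{r\restrict\alpha\mid r\in T}$. By observation \ref{obs:generic}, every $r\in T_\alpha$ is generic for $\Q_{<\alpha}$, and $V[r]=V[t\restrict\alpha]$.

\begin{lemma}\label{lem:invariant}
There is an invariant sequence $\langle\W_\alpha\mid\alpha<\theta\rangle$ such that $\W_\alpha$ is an ultrafilter on $T_\alpha$ in $V[t]$.
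\end{lemma}

\begin{proof}
If $\alpha<\theta$ is a limit ordinal, then $\sup_{\beta<\alpha}\kappa_\beta$ is singular in $V$, by the minimality of $\theta$. So in $V$ we may choose, simultaneously for all such $\alpha$,
\begin{itemize}
\item an increasing cofinal sequence $\langle\alpha_i\mid i<\rho\rangle$ in $\alpha$, where $\rho=\cof\alpha$;
\item an ordinal $\beta<\alpha$ with $\rho<\kappa_{\beta+1}$; and
\item a $\Q_{<\beta}$-name $\dot U$ for an ultrafilter on $\rho$ containing all final segments.
\end{itemize}
We define $\W_\alpha$ by recursion from these choices and $T$.

The set $T_0$ has one element. Let $\W_{\alpha+1}$ be the image of $\W_\alpha$ under the map that appends to $r$ the inclusion $\kappa_\alpha\to\kappa_{\alpha+1}$.

Suppose that $\alpha$ is a limit. By lemma \ref{lem:local}, for every $r\in T_\beta$ the value $\dot U^r$ of $\dot U$ under the generic path $r$ is an ultrafilter on $\rho$ in the sense of $V[t]$. So
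$$U=\set{Z\of\rho\mid\set{r\in T_\beta\mid Z\in\dot U^r}\in\W_\beta}$$
is an ultrafilter on $\rho$ containing all final segments. For $s\in T_\alpha$ and $X\of T_\alpha$, put $X\in\W_\alpha$ if and only if
$$\Bigl\{\,i<\rho\ \Big|\ \set{r\in T_{\alpha_i}\mid r\cup s\restrict[\alpha_i,\alpha)\in X}\in\W_{\alpha_i}\,\Bigr\}\in U.$$
This defines an ultrafilter. Any two elements of $T_\alpha$ agree on a final segment of $\alpha$, and so the definition does not depend on $s$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:classes}]
Let $\mathcal C$ consist of the subsets of $N$ that are definable in $\langle V[t],\in,V\rangle$ from $T$ and parameters in $V\cup N$. As with ordinal definability, the reflection theorem shows that $\mathcal C$ is itself invariant. So $\mathcal C$ is closed under comprehension for formulas that quantify over $\mathcal C$. The remaining axioms hold because $\theta$ is inaccessible in $V[t]$, which is a model of \ZFC. This proves (1).

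For $\gamma<\theta$, let $C_\gamma$ be the set of $x\in N$ for which $\gamma$ is least with $x\in V[t\restrict\gamma]$. These sets partition $N$ by lemma \ref{lem:local}, and their sequence is invariant. Fix in $V$ a well-order of $V_\theta$. For $r\in T_\gamma$, well-order $C_\gamma$ by comparing, for $x$ and $y$, the least $\Q_{<\gamma}$-names in $V_\theta$ that have these values under $r$. Averaging these well-orders by $\W_\gamma$, as in observation \ref{obs:average}, gives a linear order of $C_\gamma$. Placing the $C_\gamma$ one after another gives an invariant linear order of $N$. This proves (2).

Finally, suppose that $F\in\mathcal C$ is a function from $N$ to the sets of ordinals. By lemma \ref{lem:local}, there is a limit ordinal $\lambda<\theta$ such that $F$ is definable from $T$, $t\restrict\lambda$ and parameters in $V$. Every condition has a flexible coordinate in $[\lambda,\lambda+\omega)$, because only finitely many of its coordinates are singletons. So lemma \ref{lem:reroute} applies, and for every ordinal $\xi$ we have
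$$\xi\in F(x^t_{\lambda,0})\quad\Longleftrightarrow\quad\xi\in F(x^t_{\lambda,1}).$$
Thus $F$ takes the same value at two distinct elements of $N$, which proves (3).
\end{proof}

\section{Ehrenfeucht's lemma}\label{sec:ehrenfeucht}

A model of set theory satisfies \emph{Ehrenfeucht's lemma} if whenever $b\neq a$ is definable from $a$, the types of $a$ and $b$ differ. Fuchs, Gitman and Hamkins \cite{FGH18} show that this holds under $V=\HOD$ and fails after adding a Cohen real. They ask in \cite[question 2.6]{FGH18} whether it implies $V=\HOD$. The parity argument that they take from Ehrenfeucht can be made to work with only a linear order.

\begin{theorem}\label{thm:ehrenfeucht}
Every definably ordered model of \ZF\ satisfies Ehrenfeucht's lemma.
\end{theorem}

\begin{proof}
Let $\prec$ be the definable order, and let $f$ be a total class function, definable without parameters, with $f(a)=b\neq a$. It suffices to define, without parameters, a coloring of the sets with five colors such that $x$ and $f(x)$ receive different colors whenever $f(x)\neq x$.

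Suppose first that the sequence $\langle f^n(x)\mid n<\omega\rangle$ is eventually periodic. Let $z$ be the $\prec$-least point of its cycle, and let $n$ be least with $f^n(x)=z$. Use the first three colors to record whether $n$ is zero, odd, or even and positive. If $n>0$, then the corresponding number for $f(x)$ is $n-1$. If $n=0$ and $f(x)\neq x$, then the number for $f(x)$ is positive. In either case the colors differ.

Otherwise, the sequence is injective. Consider the equivalence relation that relates $x$ and $y$ when $f^m(x)=f^n(y)$ for some $m,n$ of the same parity. Let $[x]$ be the set of elements of least rank in the class of $x$. Then $[f(f(x))]=[x]$, while $[f(x)]\neq[x]$ by injectivity. Use the last two colors to record whether $[x]\prec[f(x)]$. The answer is reversed on passing from $x$ to $f(x)$.
\end{proof}

Together with theorem \ref{thm:definable}, this gives a strong negative answer to their question.

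\begin{corollary}
If \ZF\ is consistent, then there is a model of \ZFC\ in which Ehrenfeucht's lemma holds and \LM\ fails. In particular, $V\neq\HOD$ in this model.
\end{corollary}

The consistency hypothesis of the first main theorem is optimal, but we have no reason to think that the hypothesis of the second is. Strong compactness was used to obtain complete ultrafilters consisting of flexible sets, and their completeness was needed to keep the later coordinates from adding small sets. We do not know whether large cardinals can be avoided.

\begin{question}\rm
Is G\"odel-Bernays set theory with choice for sets, together with the global ordering principle and the failure of the global Kinna-Wagner principle, consistent relative to \ZFC\ alone?
\end{question}

\end{document}
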